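\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\dom}{Dom}

\begin{document}

\title[A short proof of the non-closability of curl]{A short proof of the non-closability of curl on carpet-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the curl operator on the non-self-similar Sierpinski carpets of Mackay, Tyson and Wildrick. Hinz and Teplyaev proved that if the carpet has positive area and its holes do not shrink too fast, then the adjoint of curl has trivial domain, so that curl is not closable. We obtain this theorem from one explicit formula. It gives smooth vector fields that tend to zero uniformly and have curl identically equal to one on the carpet. We also give a short proof, under a weaker assumption, of the abstract version of the theorem for strongly local Dirichlet forms of martingale dimension greater than one.

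\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This note belongs to the study of differential forms on spaces that have an energy but no smooth structure. A regular Dirichlet form determines a Hilbert space of $1$-forms and a closed derivation taking functions into $1$-forms, \cite{CS03,HRT}. The next derivation, from $1$-forms into $2$-forms, is more delicate. Lower Ricci curvature bounds make it closable, \cite{Gigli}, but Hinz and Teplyaev showed in \cite{HT18} that closability can fail; see \cite{HK} for a later discussion. Their examples are carpets from \cite{MTW} of positive Lebesgue measure. There the derivation is the classical curl, and their main result, \cite[Theorem 2.1]{HT18}, says that the adjoint of curl is defined only at zero.

The proof in \cite{HT18} cuts the carpet into cells along Cantor sets. It flattens a coordinate function near these sets by means of strips and tents over trapezoids, estimates the energy of the modification, and multiplies the resulting gradient by a function that is affine on most of each cell. We replace this construction by a formula. If $b$ is a smooth function of one variable and $B'=1-b$, then
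\[\cu\big(-b(x)B(y),\,B(x)\big)=1-b(x)b(y).\]
The holes of one generation lie in a periodic array, so we can take $b$ periodic, of mean one, and such that $b(x)b(y)$ vanishes on the carpet. Then the curl equals one on the carpet, and the field is small because $B$ is small. The product rule finishes the proof of Theorem \ref{T:carpet}.

The paper \cite{HT18} also contains an abstract version, \cite[Theorem 4.1]{HT18}, which we reprove as Theorem \ref{T:abstract}. Here a single cut-off function takes the place of the fine partitions and of the estimates for $2$-forms, and one of the two parts of the original geometric assumption is not needed.

Several of the underlying ideas are not ours. Testing the adjoint against small fields with prescribed curl is the strategy of \cite{HT18}. The formula above is a periodic variant of the coordinate-by-coordinate integration in the Poincar\'e lemma with compact supports, \cite[\S 4]{BT}, and periodic test functions adapted to holes are a standard tool in homogenization, \cite{CM}. In the abstract setting, the density of locally exact $1$-forms on topologically one-dimensional spaces was proved in \cite{HT15}, also by way of indicator functions of open sets. The introduction of \cite{HT18} points out that such density conflicts with closability. Our Lemma \ref{L:closed} is a direct proof of just the density statement that this observation requires.

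There are two other related lines of work, neither of which we use. An element of the domain of $\cu^\ast$, extended by zero, belongs to $H^1(\mathbb{R}^2)$. This connects Theorem \ref{T:carpet} with the question of which sets support nonzero Sobolev functions, usually treated by capacities and Poincar\'e inequalities, see \cite[Chapter 11]{AH} and \cite{HM}. Alberti, Bate and Marchese \cite{ABM} proved that gradient and divergence can be closable only for absolutely continuous measures. The measures on our carpets are absolutely continuous, so that obstruction does not apply to them.

All function spaces are real. We write $\lambda^2$ for Lebesgue measure in the plane, and abbreviate $\mathcal{E}(g,g)$ and $\Gamma(g,g)$ to $\mathcal{E}(g)$ and $\Gamma(g)$.

\section{Carpets of positive area and the curl operator}\label{S:carpets}

We begin with the carpets of \cite{MTW}. Let $\mathbf{a}=(a_n)_{n\geq 1}$ be a sequence such that each $1/a_n$ is an odd integer greater than one, and put
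\[\delta_0:=1,\qquad \delta_n:=a_1\cdots a_n.\]
Start from $S_0:=[0,1]^2$. Given $S_{n-1}$, a union of closed squares of the grid of mesh $\delta_{n-1}$, divide each of these squares into $a_n^{-2}$ closed squares of side $\delta_n$ and drop the central one. Let $S_n$ be the union of the squares that remain. The carpet is
\[S=S_{\mathbf{a}}:=\bigcap_{n\geq 0}S_n.\]
Its area $\lambda^2(S)=\prod_n(1-a_n^2)$ is positive exactly when $\mathbf{a}\in l_2$. The spaces $L^2(S)$ and $L^2(S,\mathbb{R}^2)$ are taken with respect to $\lambda^2$.

For a smooth vector field $v=(v^1,v^2)$ on $\mathbb{R}^2$ set
\begin{equation}\label{E:curl}
\cu v:=\frac{\partial v^2}{\partial x}-\frac{\partial v^1}{\partial y}.
\end{equation}
We consider any linear operator $(\cu,\dom(\cu))$ from $L^2(S,\mathbb{R}^2)$ into $L^2(S)$ whose domain contains the restrictions of all smooth vector fields and which acts on them by (\ref{E:curl}). It is densely defined and therefore has an adjoint $\cu^\ast$. The following are \cite[Theorem 2.1 and Corollary 2.1]{HT18}.

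\begin{theorem}\label{T:carpet}
Suppose that $\mathbf{a}\in l_2$ and
\begin{equation}\label{E:cond}
\lim_n\frac{a_1\cdots a_{n-1}}{a_n}=0.
\end{equation}
Then $\dom(\cu^\ast)=\{0\}$ on $S=S_{\mathbf{a}}$.
\end{theorem}

\begin{corollary}\label{C:notclosable}
Under the same hypotheses the operator $\cu$ is not closable.
\end{corollary}

\begin{examples}
The hypotheses hold for $a_n=\frac{1}{2n+1}$ and for $a_n=3^{-n}$.
\end{examples}

\section{Proof of Theorem \ref{T:carpet}}\label{S:proofcarpet}

\begin{lemma}\label{L:fields}
For every $n\geq 1$ there is a smooth vector field $v_n$ on $\mathbb{R}^2$ such that
\[\cu v_n=1\ \text{ on $S$}\qquad\text{and}\qquad \|v_n\|_{\sup}\leq \frac{3\,\delta_{n-1}}{a_n}.\]
\end{lemma}

\begin{proof}
Let $I_n\subset\mathbb{R}$ be the union of the open intervals of length $\delta_n$ centered at the points $(k+\frac12)\delta_{n-1}$, $k\in\mathbb{Z}$. The set $I_n\times I_n$ consists of the open central squares of the grid of mesh $\delta_{n-1}$, so it does not meet $S$.

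Since $I_n$ occupies the fraction $a_n$ of each period, there is a smooth $\delta_{n-1}$-periodic function $b_n$ of mean one that vanishes outside $I_n$ and satisfies $0\leq b_n\leq 2/a_n$. The function
\[B_n(t):=t-\int_0^t b_n(s)\,ds\]
is then $\delta_{n-1}$-periodic. For $0\leq t\leq\delta_{n-1}$ it is a difference of two numbers in $[0,\delta_{n-1}]$, hence $|B_n|\leq\delta_{n-1}$ everywhere. Define
\[v_n(x,y):=\big(-b_n(x)B_n(y),\ B_n(x)\big).\]
Then $|v_n|\leq (2/a_n+1)\,\delta_{n-1}\leq 3\delta_{n-1}/a_n$, and
\[\cu v_n=\big(1-b_n(x)\big)+b_n(x)\big(1-b_n(y)\big)=1-b_n(x)b_n(y).\]
This equals one outside $I_n\times I_n$, and in particular on $S$.
\end{proof}

By (\ref{E:cond}) the fields $v_n$ tend to zero uniformly. Let $u\in\dom(\cu^\ast)$ and $f\in C_c^\infty(\mathbb{R}^2)$. On $S$ the product rule gives
\[\cu(fv_n)=f+\nabla f\times v_n,\]
where $p\times q:=p^1q^2-p^2q^1$. Therefore
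\[\langle u,f\rangle_{L^2(S)}=\langle \cu^\ast u,fv_n\rangle_{L^2(S,\mathbb{R}^2)}-\langle u,\nabla f\times v_n\rangle_{L^2(S)}\longrightarrow 0\quad\text{as $n\to\infty$}.\]
The left hand side does not depend on $n$, so it is zero. As the functions $f$ are dense in $L^2(S)$, we get $u=0$. This proves Theorem \ref{T:carpet}.

Corollary \ref{C:notclosable} is also immediate: $v_n\to 0$, while $\cu v_n=1$, which is a nonzero element of $L^2(S)$ because $\lambda^2(S)>0$. \qed

\begin{remark}
Hinz and Teplyaev expected that (\ref{E:cond}) could be relaxed, and the same fields show that it can. The argument needs only that $v_n\to 0$ in $L^2(S,\mathbb{R}^2)$ along a subsequence. Since $\int_0^1b_n^2\,dx\leq \frac{2}{a_n}\int_0^1 b_n\,dx=\frac{2}{a_n}$, we have
\[\|v_n\|_{L^2(S,\mathbb{R}^2)}^2\leq \delta_{n-1}^2\Big(\frac{2}{a_n}+1\Big)\leq\frac{3\,\delta_{n-1}^2}{a_n}.\]
So Theorem \ref{T:carpet} and Corollary \ref{C:notclosable} remain true if (\ref{E:cond}) is replaced by
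\[\liminf_n\frac{(a_1\cdots a_{n-1})^2}{a_n}=0.\]
This covers, for instance, the sequence with $a_1=\frac13$ and $a_n=a_1\cdots a_{n-1}$ for $n\geq 2$, which violates (\ref{E:cond}).
\end{remark}

\section{Dirichlet forms on carpet-like spaces}\label{S:abstract}

We turn to the abstract version, which is independent of the preceding sections. Let $X$ be a compact metric space, $\mu$ a finite Radon measure on $X$ with full support, and $(\mathcal{E},\mathcal{F})$ a strongly local regular symmetric Dirichlet form on $L^2(X,\mu)$. We denote the energy measures by $\Gamma(f,g)$, normalized so that $\Gamma(g)(X)=\mathcal{E}(g)$. Strong locality enters only through the following standard fact, \cite[Section 3.2]{FOT}:
\begin{equation}\label{E:local}
\text{if $g\in\mathcal{F}$ is $\mu$-a.e.\ constant on an open set $U$, then $\Gamma(g)(U)=0$.}
\end{equation}

\begin{assumption}\label{A:core}
We are given a Radon measure $m$ with $\Gamma(g)\ll m$ for all $g\in\mathcal{F}$, and a special standard core $\mathcal{A}\subset\mathcal{F}\cap C(X)$ such that $d\Gamma(f)/dm\in L^\infty(X,m)$ for all $f\in\mathcal{A}$.
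\end{assumption}

This is \cite[Assumption 4.1]{HT18}. Being a special standard core, $\mathcal{A}$ is an algebra that is dense in $\mathcal{F}$, and for every compact subset $K$ of an open set $U$ it contains a function that is supported in $U$ and equals one on $K$.

The space $\mathcal{H}$ of $1$-forms is the direct integral with respect to $m$ of a measurable field of Hilbert spaces $(\mathcal{H}_x)_{x\in X}$, see \cite{CS03} and \cite[Section 2]{HRT}. It comes with a linear map $\partial_0:\mathcal{F}\to\mathcal{H}$ such that
\[\big\langle(\partial_0f)_x,(\partial_0g)_x\big\rangle_{\mathcal{H}_x}=\frac{d\Gamma(f,g)}{dm}(x)\quad\text{for $m$-a.e.\ $x$}.\]
Bounded Borel functions $h$ act on $\mathcal{H}$ by fiberwise multiplication, so that
\begin{equation}\label{E:norm}
\|h\,\partial_0g\|_{\mathcal{H}}^2=\int_Xh^2\,d\Gamma(g).
\end{equation}
The fibers are generated by differentials: there is a sequence $(f_j)_j\subset\mathcal{A}$ such that for $m$-a.e.\ $x$ the vectors $(\partial_0f_j)_x$ span a dense subspace of $\mathcal{H}_x$. The \emph{martingale dimension} is the $m$-essential supremum of $\dim\mathcal{H}_x$, \cite{Hino}. It is zero only in the trivial case $\mathcal{E}\equiv 0$.

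The exterior derivation $\partial_1$ is given on the span of the forms $f\partial_0g$ by
\begin{equation}\label{E:d1}
\partial_1(f\partial_0g):=\partial_0f\wedge\partial_0g,\qquad f\in\mathcal{A},\ g\in\mathcal{F}.
\end{equation}
Its target space is described in Section \ref{S:wedge}.

For a compact set $F\subset X$ let $\mathcal{S}^F$ be the set of all $g\in\mathcal{F}$ such that $\Gamma(g)(W)=0$ for some open set $W\supset F$.

\begin{assumption}\label{A:base}
The topology of $X$ has a base $\mathcal{O}$, stable under finite unions, such that for all $O\in\mathcal{O}$ and $g\in\mathcal{F}$ there are $g_k\in\mathcal{S}^{\partial O}$ with $\lim_k\mathcal{E}(g-g_k)=0$.
\end{assumption}

\begin{theorem}\label{T:abstract}
Let Assumptions \ref{A:core} and \ref{A:base} hold. Then either the martingale dimension of $(\mathcal{E},\mathcal{F})$ is at most one, or $\partial_1$ is not closable.
\end{theorem}

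\begin{remark}
Theorem \ref{T:abstract} contains \cite[Theorem 4.1]{HT18}. Part (i) of \cite[Assumption 4.2]{HT18} asks for the same approximation, for every finite disjoint family of base sets, by functions that are locally constant quasi everywhere near the boundaries. By (\ref{E:local}) its special case of a single base set implies Assumption \ref{A:base}. Part (ii), the existence of arbitrarily fine partitions into base sets, is not used.
\end{remark}

\section{Wedge products and the graph of the exterior derivation}\label{S:wedge}

The space $\mathcal{H}^{(2)}$ of $2$-forms is the direct integral with respect to $m$ of the Hilbert space exterior squares of the fibers $\mathcal{H}_x$. Wedge products are taken fiberwise, and
\[\|\omega_x\wedge\eta_x\|^2=\|\omega_x\|^2\,\|\eta_x\|^2-\langle\omega_x,\eta_x\rangle^2.\]
Thus $\omega_x\wedge\eta_x=0$ exactly when $\omega_x$ and $\eta_x$ are linearly dependent. By Assumption \ref{A:core} the right hand side of (\ref{E:d1}) belongs to $\mathcal{H}^{(2)}$.

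Let $\mathcal{G}$ be the closed linear span in $\mathcal{H}\times\mathcal{H}^{(2)}$ of the pairs
\[(f\partial_0g,\ \partial_0f\wedge\partial_0g),\qquad f\in\mathcal{A},\ g\in\mathcal{F}.\]
Closability of $\partial_1$ means that $\mathcal{G}$ contains no pair $(0,\xi)$ with $\xi\neq 0$. In this formulation we need not know beforehand that (\ref{E:d1}) is independent of the way a $1$-form is written as a sum. Finally put
\[\mathcal{Z}:=\{\omega\in\mathcal{H}:(\omega,0)\in\mathcal{G}\}.\]
This is a closed subspace of $\mathcal{H}$.

\section{Proof of Theorem \ref{T:abstract}}\label{S:proofabstract}

\begin{lemma}\label{L:closed}
We have $f\partial_0g\in\mathcal{Z}$ for all $f\in C(X)$ and $g\in\mathcal{F}$.
\end{lemma}

\begin{proof}
First let $O\in\mathcal{O}$ and $g\in\mathcal{S}^{\partial O}$, and let $W\supset\partial O$ be open with $\Gamma(g)(W)=0$. The set $\overline{O}\setminus W$ is a compact subset of $O$, so some $\varphi\in\mathcal{A}$ is supported in $O$ and equals one on an open set $V$ with $\overline{O}\setminus W\subset V\subset O$. The open sets $W$, $V$ and $X\setminus\overline{O}$ cover $X$. On the first, $\partial_0g=0$ $m$-a.e. On each of the other two, $\varphi$ is constant and agrees with $\mathbf{1}_O$, and so $\partial_0\varphi=0$ $m$-a.e.\ by (\ref{E:local}). Hence
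\[\varphi\,\partial_0g=\mathbf{1}_O\,\partial_0g\qquad\text{and}\qquad\partial_0\varphi\wedge\partial_0g=0,\]
which shows $\mathbf{1}_O\,\partial_0g\in\mathcal{Z}$.

The rest follows from (\ref{E:norm}) because $\mathcal{Z}$ is a closed subspace. By Assumption \ref{A:base} we have $\mathbf{1}_O\,\partial_0g\in\mathcal{Z}$ for every $g\in\mathcal{F}$. Each nonempty open set $U$ is the union of an increasing sequence in $\mathcal{O}$, so $\mathbf{1}_U\,\partial_0g\in\mathcal{Z}$ by dominated convergence. A continuous function $f\geq 0$ differs by at most $\varepsilon$ from the finite sum $\varepsilon\sum_{k\geq 0}\mathbf{1}_{\{f>k\varepsilon\}}$, so $f\partial_0g\in\mathcal{Z}$. For general $f$ take positive and negative parts.
\end{proof}

For $f\in\mathcal{A}$ and $g\in\mathcal{F}$ the lemma gives
\[(0,\ \partial_0f\wedge\partial_0g)=(f\partial_0g,\ \partial_0f\wedge\partial_0g)-(f\partial_0g,\ 0)\in\mathcal{G}.\]
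If $\partial_1$ is closable, all these wedge products vanish. Then for $m$-a.e.\ $x$ the countably many vectors $(\partial_0f_j)_x$ that generate $\mathcal{H}_x$ are pairwise linearly dependent, and therefore $\dim\mathcal{H}_x\leq 1$. This proves Theorem \ref{T:abstract}. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams, L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Grundlehren Math. Wiss. 314, Springer, Berlin, 1996.

\bibitem{ABM} G. Alberti, D. Bate, A. Marchese, \emph{On the closability of differential operators}, J. Funct. Anal. 289 (2025), 111029.

\bibitem{BT} R. Bott, L.~W. Tu, \emph{Differential Forms in Algebraic Topology}, Grad. Texts in Math. 82, Springer, New York, 1982.

\bibitem{CM} D. Cioranescu, F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, in: Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II, Pitman, Boston, 1982, 98--138.

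\bibitem{CS03} F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), 78--120.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{Gigli} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no.~1196.

\bibitem{HM} D.~P. Hewett, A. Moiola, \emph{On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space}, arXiv:1507.02698.

\bibitem{Hino} M. Hino, \emph{Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals}, Proc. London Math. Soc. 100 (2010), 269--302.

\bibitem{HK} M. Hinz, J. Kommer, \emph{Differential complexes for local Dirichlet spaces, and non-local-to-local approximations}, arXiv:2407.07252.

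\bibitem{HRT} M. Hinz, M. R\"ockner, A. Teplyaev, \emph{Vector analysis for Dirichlet forms and quasilinear PDE and SPDE on metric measure spaces}, Stochastic Process. Appl. 123 (2013), 4373--4406.

\bibitem{HT15} M. Hinz, A. Teplyaev, \emph{Local Dirichlet forms, Hodge theory, and the Navier-Stokes equations on topologically one-dimensional fractals}, Trans. Amer. Math. Soc. 367 (2015), 1347--1380; corrigendum, ibid. 369 (2017), 6777--6778.

\bibitem{HT18} M. Hinz, A. Teplyaev, \emph{Densely defined non-closable curl on carpet-like metric measure spaces}, Math. Nachr. 291 (2018). Statement numbers refer to arXiv:1505.02819.

\bibitem{MTW} J.~M. Mackay, J.~T. Tyson, K. Wildrick, \emph{Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets}, Geom. Funct. Anal. 23 (2013), 985--1034.

\end{thebibliography}

\end{document}
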